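\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Similarity of non self-adjoint quadratic bosonic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bounded similarity of quadratic Hamiltonians in $n$ bosonic modes with positive definite Hermitian part. If the eigenvalues are simple, or the modes cannot be decoupled, or $n\le3$, then similar Hamiltonians differ by a unitary Bogoliubov transformation. For every $n\ge4$ this fails without further hypotheses. Similarity after addition of a finite level system is classified for all $n$ by the Jordan form of the equation of motion matrix and a determinant identity. As a consequence, we determine which of these Hamiltonians with real simple eigenvalues are similar to their adjoints. All of them are when $n=1$, and almost none when $n\ge2$.
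\end{abstract}

\section{Introduction and preliminaries}

A non self-adjoint Hamiltonian with real spectrum is usually analyzed by transforming it into a simpler operator, or into its own adjoint \cite{mostafa}. In infinite dimensions it matters whether the transformation and its inverse are bounded, since otherwise pseudospectra and basis properties need not be preserved \cite{KSTV}. The purpose of this paper is to decide when such bounded transformations exist between Hamiltonians that are quadratic in bosonic operators.

Let $\mathcal D\subset L^2(\R^n)$ consist of the polynomials multiplied by $\e^{-|x|^2}$. On $\mathcal D$ we have the bosonic operators
$$a_k=x_k+\tfrac12\partial_k,\qquad a_k^*=x_k-\tfrac12\partial_k,\qquad k=1,\dots,n.$$
Let $\V$ be their linear span, and let $\cQ$ be the span of the operators $fg+gf$ with $f,g\in\V$. The {\it equation of motion matrix} of $X\in\cQ$ is the map
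$$T_X:\V\to\V,\qquad T_Xf=[X,f].$$
The correspondence $X\mapsto T_X$ is an isomorphism of $\cQ$ onto the Lie algebra $sp(2n,\C)$ of the form $[f,g]$. The Hermitian form $(f,g)=[f^*,g]$ on $\V$ is nondegenerate and indefinite, and
\begin{equation}\label{adj}
(T_Xf,g)=(f,T_{X^*}g),\qquad (T_Xf)^*=-T_{X^*}f^*.
\end{equation}
Every automorphism of $\V$ that preserves adjoints and commutators has the form $f\mapsto UfU^{-1}$ with $U$ unitary \cite{folland}. Such a $U$ is called a {\it Bogoliubov transformation}. If $H_2=UH_1U^{-1}$, then $H_1$ and $H_2$ are {\it Bogoliubov equivalent}.

We write $Q>0$ if $Q=Q^*$ and $(f,T_Qf)>0$ for all $f\ne0$. Equivalently, the Weyl symbol of $Q$ is positive definite. By Williamson's theorem, $Q$ is then Bogoliubov equivalent to $\sum\omega_k(a_k^*a_k+\frac12)$ with all $\omega_k>0$.

An operator $H\in\cQ$ is {\it elliptic} if $H+H^*>0$. We identify it with its closure, and use the following known facts \cite{sjostrand,hormander,viola}.

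\medskip\noindent
(F1) $H$ has compact resolvent, $\e^{-tH}$ is a contraction semigroup, and the adjoint of $H$ is the closure of its formal adjoint.

\medskip\noindent
(F2) The eigenvalues of $T_H$ are $\pm\lambda_1,\dots,\pm\lambda_n$, with $\operatorname{Re}\lambda_k>0$. We call the $\lambda_k$ the {\it frequencies} of $H$. The corresponding spectral subspaces $\V_+$ and $\V_-$ each consist of commuting operators.

\medskip\noindent
(F3) There is a Gaussian $\Psi_0\in L^2(\R^n)$ annihilated by $\V_-$. The map $p\mapsto p\Psi_0$ is injective on the polynomial algebra $\Sym(\V_+)$. Its range is dense, and is the span of the root vectors of $H$.

\medskip
If $T_X$ commutes with $T_H$, then $X=\sum m_{kl}(c_k^\ddag c_l+\frac12\delta_{kl})$, where the pseudo-bosonic operators $c_k^\ddag$ and $c_l$ are dual bases of $\V_+$ and $\V_-$. Hence
\begin{equation}\label{action}
X\,p\Psi_0=\big([X,p]+\tfrac12\tr(T_X|\V_+)\,p\big)\Psi_0 .
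\end{equation}
In particular, the eigenvalues of $H$ are $\sum(\nu_k+\frac12)\lambda_k$, with integers $\nu_k\geq0$.

\section{Hamiltonians constructed from $sp(2n)$ generators}

Two closed operators are {\it similar} if $A_2=SA_1S^{-1}$, with $S$ and $S^{-1}$ bounded. A matrix with distinct real eigenvalues is similar to its adjoint, in general through a non-unitary matrix. Bebiano, da Provid\^encia and da Provid\^encia \cite{BPP} studied the two-mode operator
\begin{equation}\label{model}
a^*a+bb^*+\beta(a^*a-bb^*)+\gamma(a^*b^*-ab),\qquad\beta,\gamma\in\R,
\end{equation}
which for $|\beta|<1$ is elliptic up to an additive constant. They showed that it has real eigenvalues and is unitarily equivalent to its adjoint. They also asked for versions of the matrix statement for more general Hamiltonians of this type.

The closest later and earlier results concern a weak similarity, in which $S$ is only a linear bijection between spaces containing the root vectors. Caliceti, Graffi, Hitrik and Sj\"ostrand \cite{CGHS} proved that an elliptic $\mathcal{PT}$-symmetric quadratic operator with real spectrum is weakly similar to a self-adjoint one exactly when $T_H$ is diagonalizable. Malkov \cite{malkov} extended this to a non-elliptic class. Resolvent growth \cite{PS} excludes bounded similarity between a non-normal elliptic $H$ and a self-adjoint operator, and the growth rates of the spectral projections \cite{viola} give some similarity invariants. We know of no earlier criterion for bounded similarity of two non-normal quadratic operators in several modes.

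Call $H$ {\it indecomposable} if $0$ and $\V$ are the only $*$-closed $T_H$-invariant subspaces of $\V$. For elliptic $H$, this means that no Bogoliubov transformation splits the modes into two non-interacting groups.

\begin{theorem}\label{rigid}
Let $H_1,H_2$ be elliptic Hamiltonians in $n$ modes.

\noindent{\rm(a)} The following are equivalent: $H_1$ and $H_2$ are unitarily equivalent; they are Bogoliubov equivalent; some invertible $2n\times2n$ matrix $L$ satisfies
\begin{equation}\label{pair}
LT_{H_1}L^{-1}=T_{H_2},\qquad LT_{H_1^*}L^{-1}=T_{H_2^*}.
\end{equation}

\noindent{\rm(b)} These conditions are also equivalent to similarity of $H_1$ and $H_2$ in each of the following cases:
\begin{itemize}
\item[{\rm(i)}] the frequencies of $H_1$ satisfy $\lambda_i+\lambda_k\ne2\lambda_l$ for all distinct $i,k,l$, as they do if $H_1$ has algebraically simple eigenvalues;
\item[{\rm(ii)}] $H_1$ is indecomposable;
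\item[{\rm(iii)}] $n\le3$.
\end{itemize}

\noindent{\rm(c)} Let $n\geq4$ and $H_0=\sum_{k=1}^nk(a_k^*a_k+\frac12)$. The elliptic Hamiltonians
$$H_0+\sqrt2\,(a_2^*a_3+a_3^*a_4)\qquad\text{and}\qquad H_0+a_1^*a_2$$
are similar, but not unitarily equivalent.
\end{theorem}

Part (b) will follow from a classification that holds without exceptions. For a square matrix $D$, put
$$H\boxplus D=H\otimes1+1\otimes D.$$
This describes the bosons together with a finite level system that does not interact with them. We say that $H_1,H_2$ are {\it stably similar} if $H_1\boxplus D$ and $H_2\boxplus D$ are similar for some $D$.

Let $A$ be a matrix and $\varphi:\C\to\C$ a $\mathbb Q$-linear map. Let $\varphi(A)$ act as the scalar $\varphi(\lambda)$ on the root subspace of each eigenvalue $\lambda$, and let $A^{\rm nil}$ be the nilpotent part of $A$. Both operations preserve $sp(2n,\C)$, so they are defined on $\cQ$. The pairs
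\begin{equation}\label{hull}
X=(X_1,X_2),\qquad X_j=\varphi(H_j)+sH_j^{\rm nil},
\end{equation}
with $\varphi$ as above and $s\in\C$, form a commutative Lie algebra $\fa\subset\cQ\oplus\cQ$. It contains $\mathbf H=(H_1,H_2)$. The same construction applied to $\mathbf H^*=(H_1^*,H_2^*)$ gives $\fa^*$.

Let $\fg$ be the complex Lie algebra generated by $\fa$ and $\fa^*$. By results of Chevalley \cite[\S7]{borel}, $\fa$ is the smallest algebraic Lie algebra containing $\mathbf H$, and a Lie algebra generated by algebraic ones is algebraic. Thus $\fg$ is the Lie algebra of an algebraic subgroup of $GL(\V\oplus\V)$.

\begin{theorem}\label{stable}
Two elliptic Hamiltonians $H_1,H_2$ in $n$ modes are stably similar if and only if the matrices $T_{H_1},T_{H_2}$ are similar and
\begin{equation}\label{det}
\det T_{X_1}=\det T_{X_2}\qquad\text{for all }(X_1,X_2)\in\fg .
\end{equation}
\end{theorem}

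The difficulty is that $\fg$ involves the adjoints, which a similarity need not intertwine. We overcome it by interpolation in Section \ref{S4}.

\section{The equation of motion method and the semigroups}

We first extract the information carried by the root vectors. For $A=H$, $D$ or $H\boxplus D$, define the formal series
$$J(A)=\sum t^E\,(y^{l-1}+y^{l-3}+\dots+y^{1-l}),$$
with one summand for each Jordan block of $A$, of eigenvalue $E$ and size $l$. The series determines the blocks. It lies in the ring of series in the monomials $t^Ey^m$, $(E,m)\in\C\times\mathbb Z$, that have finitely many terms in each half-plane $\operatorname{Re}E\le r$. This ring has no zero divisors, because the parts of lowest $\operatorname{Re}E$ multiply in the group ring of a torsion-free abelian group.

\begin{lemma}\label{jordan}
For elliptic Hamiltonians, $J(H\boxplus D)=J(H)J(D)$. Moreover, $J(H_1)=J(H_2)$ if and only if $T_{H_1}$ and $T_{H_2}$ are similar.
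\end{lemma}

\begin{proof}
Let $D$ have size $d$. The dense space $\Sym(\V_+)\Psi_0\otimes\C^d$ is spanned by root vectors of $H\boxplus D$. It contains all of them, since the Riesz projections have finite rank.

A nilpotent Jordan block of size $l$ is the raising operator of the irreducible $sl_2$-module with character $y^{l-1}+\dots+y^{1-l}$. Characters multiply under tensor products, which gives the first claim. Write $J(T_H|\V_+)=\sum_{k=1}^nt^{\lambda_k}y^{m_k}$. Taking symmetric powers and using (\ref{action}), we get
$$J(H)=t^{E_0}\prod_{k=1}^n(1-t^{\lambda_k}y^{m_k})^{-1},\qquad E_0=\tfrac12\sum\lambda_k.$$
The lowest term gives $E_0$. The next lowest terms give the pairs $(\lambda_k,m_k)$ with least $\operatorname{Re}\lambda_k$. Removing their factors and repeating, we recover the Jordan form of $T_H|\V_+$. Finally, $T_H|\V_-$ is minus the transpose of $T_H|\V_+$.
\end{proof}

A pair in $\cQ\oplus\cQ$ is called Hermitian, positive or elliptic if both components are. From now on we omit tensor factors $1$.

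\begin{lemma}\label{inter}
Suppose that $S$ is a similarity from $H_1\boxplus D$ to $H_2\boxplus D$. There is $C\geq\max(\|S\|,\|S^{-1}\|)$ such that, for all elliptic $X\in\fa$ near $0$ and all $u$,
$$C^{-1}\|\e^{-X_1}u\|\le\|\e^{-X_2}Su\|\le C\|\e^{-X_1}u\|.$$
If $D=0$ and $S$ is unitary, one may take $C=1$.
\end{lemma}

\begin{proof}
Choose $(\varphi,s)$ in (\ref{hull}) as a linear function of $X$, and put $D_X=\varphi(D)+sD^{\rm nil}$. By (\ref{action}) and the $\mathbb Q$-linearity of $\varphi$, the operator $X_j\boxplus D_X$ acts on the root subspace of $H_j\boxplus D$ for $E$ as
$$\varphi(E)+s(H_j\boxplus D-E).$$
So $S$ intertwines these operators, and their exponentials, on each root subspace. By density,
$$\e^{-X_2}S=(\e^{D_X}S\e^{-D_X})\,\e^{-X_1}.$$
The factor in parentheses and its inverse are uniformly bounded for $X$ near $0$.
\end{proof}

We also need a local form of the composition law of the oscillator semigroup \cite{howe,hormander}. We include a proof. The logarithm of a product of exponentials always denotes the Baker--Campbell--Hausdorff series, summed in the finite dimensional Lie algebra.

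\begin{lemma}\label{bch}
Let $X,Y,Z\in\cQ$ be sufficiently small, each elliptic or zero. If $F=-\log(\e^{-X}\e^{-Y}\e^{-Z})$ is elliptic, then $\e^{-X}\e^{-Y}\e^{-Z}=\e^{-F}$ as bounded operators.
\end{lemma}

\begin{proof}
For a suitable norm $|\cdot|$ on $\cQ$, every $u\in\mathcal D$ with at most $\nu$ bosons satisfies
$$\|X_1\cdots X_mu\|\le|X_1|\cdots|X_m|\,(\nu+2)(\nu+4)\cdots(\nu+2m)\,\|u\|.$$
Put $F(s)=-\log(\e^{-sX}\e^{-sY}\e^{-sZ})$. If $X,Y,Z$ are small, independently of $u$, the series
$$\sum_{i,k,l}\frac{(-s)^{i+k+l}}{i!\,k!\,l!}X^iY^kZ^lu,\qquad\sum_m\frac{(-F(s))^m}{m!}u$$
converge absolutely and uniformly for $|s|\le2$. Their Taylor coefficients agree by the formal identity, so their sums agree. By Taylor's formula, each of the four contractions in the statement acts on $\mathcal D$ by its power series. Setting $s=1$ gives the claim on the dense set $\mathcal D$.
\end{proof}

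\section{Stable similarity preserves determinants}\label{S4}

Let $\fh$ be the real space of Hermitian elements of $\fg$, so that $\fg=\fh\oplus i\fh$.

\begin{proposition}\label{necessary}
If $H_1,H_2$ are stably similar, then {\rm(\ref{det})} holds. If they are unitarily equivalent, then $T_{X_1}$ and $T_{X_2}$ have the same characteristic polynomial for every $X\in\fg$.
\end{proposition}

Two ingredients come from earlier work. Viola \cite{violanorm} computed $\|\e^{-tH}\|$ by identifying $\e^{-tH^*}\e^{-tH}$ with the exponential of a harmonic oscillator. The relation between geodesically closed sets of positive matrices and double commutators goes back to Mostow \cite{mostow}.

\medskip
\begin{proof}
Take $S$ and $C$ as in Lemma \ref{inter}, and let $D$ have size $d$. For $P,Q$ in a small open ball $\mathcal B$ about $0$ in $\fh$, define $R=R(P,Q)$ and $M=M(P,Q)$ in $\fh$ by
$$R=-\log(\e^{P/2}\e^{-Q}\e^{P/2}),\qquad M=-\log(\e^{-P/2}\e^{-R/2}\e^{-P/2}).$$
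Formally, $\e^{-M}$ is the geometric mean of $\e^{-P}$ and $\e^{-Q}$. Both maps are real analytic. The expansion
$$\log(\e^{X/2}\e^Y\e^{X/2})=X+Y-\tfrac1{24}[X,[X,Y]]+\tfrac1{12}[Y,[Y,X]]+\cdots$$
gives $R=Q-P+\cdots$ and, up to terms of degree at least five,
\begin{equation}\label{mean}
M=\tfrac12(P+Q)-\tfrac1{48}\big([P,[P,Q]]+[Q,[Q,P]]\big)+\cdots.
\end{equation}

Let $\K$ be the set of positive $Q\in\mathcal B$ such that
\begin{equation}\label{K}
C^{-1}\|\e^{-Q_1/2}u\|\le\|\e^{-Q_2/2}Su\|\le C\|\e^{-Q_1/2}u\|\quad\text{for all }u.
\end{equation}
The exponentials have dense range. Hence (\ref{K}) says that $\e^{-Q_2/2}S=B_Q\e^{-Q_1/2}$ for an invertible $B_Q$ with $\|B_Q^{\pm1}\|\le C$. We show that $\K$ has an interior point in $\fh$.

\smallskip
{\it Step 1: closure properties.} The Heinz--Kato inequality \cite{kato} states that, for bounded $A_1,A_2\ge0$, $\|B\|\le C$ and $0<\theta\le1$,
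$$\|A_2Bv\|\le C\|A_1v\|\ \text{ for all }v\quad\Longrightarrow\quad\|A_2^\theta Bv\|\le C\|A_1^\theta v\|\ \text{ for all }v.$$
Applied to $S$ and $S^{-1}$, it gives $\theta\K\subset\K$ for $0<\theta\le1$.

Next, let $P,Q\in\K$ satisfy $R>0$, $M>0$ and $M\in\mathcal B$. We claim that $M\in\K$. By Lemma \ref{bch},
$$\|\e^{-Q_j/2}u\|=\|\e^{-R_j/2}\e^{-P_j/2}u\|,\qquad\|\e^{-M_j/2}u\|=\|\e^{-R_j/4}\e^{-P_j/2}u\|.$$
With $v=\e^{-P_1/2}u$, condition (\ref{K}) for $Q$ becomes
$$C^{-1}\|\e^{-R_1/2}v\|\le\|\e^{-R_2/2}B_Pv\|\le C\|\e^{-R_1/2}v\|,$$
and this extends to all $v$ by density. The Heinz--Kato inequality for $B_P^{\pm1}$ allows us to replace $R_j/2$ by $R_j/4$. The result is (\ref{K}) for $M$.

\smallskip
{\it Step 2: some elements of $\K$.} Let $\fm$ be the real span of $\K$, and let $X\in\fa$ be elliptic. For small $t>0$, the element
$$-\log(\e^{-tX^*}\e^{-tX})=t(X+X^*)-\tfrac12t^2[X^*,X]+\cdots$$
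is positive, and it lies in $\K$ by Lemmas \ref{inter} and \ref{bch}. Hence $X+X^*$ and $[X^*,X]$ lie in $\fm$. The elliptic elements form a nonempty open subset of $\fa$, so this holds for all $X\in\fa$. By polarization, $\fm_\C=\fm+i\fm$ contains $\fa$, $\fa^*$ and $[\fa^*,\fa]$. Put $\mathfrak v=\fa+\fa^*$. Since $\fa$ and $\fa^*$ are commutative,
\begin{equation}\label{gen}
\mathfrak v+[\mathfrak v,\mathfrak v]\subset\fm_\C.
\end{equation}

\smallskip
{\it Step 3: $\K$ has an interior point in $\fm$.} Choose a basis $Q^1,\dots,Q^l$ of $\fm$ in $\K$. Shrinking its members by Step 1, we may assume that $Q^{i+1}-2Q^i>0$. For $s\in[\frac12,1]^l$ and small $\tau$, put
$$P^1=\tau s_1Q^1,\qquad P^{i+1}=M(P^i,\tau s_{i+1}Q^{i+1}).$$
The function $P^i/\tau$ is analytic in $(\tau,s)$. At $\tau=0$ it equals $\sum_{k\le i}c_{ik}s_kQ^k$, with constants $c_{ik}>0$ of sum $1$. This value is positive, and so is $s_{i+1}Q^{i+1}$ minus this value.

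Thus, for small $\tau>0$ and uniformly in $s$, Step 1 applies at each stage, and $P^l\in\K\subset\fm$. The differential of $s\mapsto P^l/\tau\in\fm$ is invertible at $\tau=0$, and hence for small $\tau$. The inverse function theorem gives an interior point.

\smallskip
{\it Step 4: $\fm=\fh$.} If $Q$ is an interior point of $\K$ in $\fm$, so is $Q/2$. At the pair $(Q/2,Q)$ we have $R=Q/2>0$ and $M=3Q/4>0$. By Step 1, $M$ maps a neighborhood of this pair in $\fm\times\fm$ into $\fm$. By analyticity, it maps all of $(\mathcal B\cap\fm)^2$ into $\fm$. The term of bidegree $(2,1)$ in (\ref{mean}) now gives
$$[P,[P,Q]]\in\fm\qquad\text{for all }P,Q\in\fm.$$
So the trilinear map $[P,[P',Q]]$ on $\fm$, taken modulo $\fm$, is alternating. By the Jacobi identity it is zero. Therefore $[\fm_\C,[\fm_\C,\fm_\C]]\subset\fm_\C$. Starting from (\ref{gen}) and increasing the length by two at a time, we find that all iterated commutators of elements of $\mathfrak v$ lie in $\fm_\C$. Hence $\fm_\C=\fg$.

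\smallskip
{\it Step 5: counting eigenvalues.} Let $Q\in\K$. Since $\e^{-Q_2/2}=B_Q\e^{-Q_1/2}S^{-1}$, comparison of singular values shows that the $k$th eigenvalues of $Q_1\otimes1$ and $Q_2\otimes1$ differ by at most $4\log C$, for every $k$. If $Q_j$ has frequencies $\omega_1,\dots,\omega_n$, the number of these eigenvalues below $E$ is asymptotic to
$$\frac{d\,E^n}{n!\,\omega_1\cdots\omega_n},\qquad E\to\infty.$$
Also, $\det T_{Q_j}=(-1)^n(\omega_1\cdots\omega_n)^2$. Thus $\det T_{Q_1}=\det T_{Q_2}$. In the unitary case $C=1$, so the eigenvalues coincide, and $T_{Q_1},T_{Q_2}$ are similar by Lemma \ref{jordan}. Both assertions are polynomial identities on $\fg$. They hold on an open subset of the real form $\fh$, and so they hold everywhere.
\end{proof}

\section{Invariant subspaces}\label{S5}

Let $\V_j$ denote $\V$ regarded as a $\fg$-module through $X\mapsto T_{X_j}$. We write $T_X$ for the action on either module. In this section $Q=\frac12(\mathbf H+\mathbf H^*)$, which is positive. The first lemma adapts the usual polar decomposition argument.

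\begin{lemma}\label{polar}
The modules $\V_j$ are completely reducible. If two $*$-closed submodules of $\V_1$ and $\V_2$ are isomorphic, there is an isomorphism between them that preserves adjoints and commutators. In particular, $\V_1\cong\V_2$ implies that $H_1,H_2$ are Bogoliubov equivalent.
\end{lemma}

\begin{proof}
Since $(f,T_Qf)>0$, the form $(\cdot,\cdot)$ is nondegenerate on every submodule. By (\ref{adj}), the orthogonal complement is an invariant complement.

Let $L$ be an isomorphism of $*$-closed submodules. By (\ref{adj}), $L^\#f=(Lf^*)^*$ is a module map as well. The map $zL+\bar zL^\#$ commutes with $*$, and is invertible for all but finitely many $z$ with $|z|=1$. So we may assume that $L$ commutes with $*$.

Define $B$ by $(Lf,Lg)=(f,Bg)$. Then $B$ is symmetric for $(\cdot,\cdot)$ and commutes with $\fg$ and with $*$. It is positive definite for the inner product $(f,T_Qg)$, because $(f,T_QBf)=(Lf,T_QLf)$. Hence $B^{-1/2}$ is a real polynomial in $B$. The isomorphism $LB^{-1/2}$ preserves $*$ and $(\cdot,\cdot)$, and therefore commutators.
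\end{proof}

The module $\V_1\oplus\V_2$ is faithful and completely reducible, so $\fg$ is reductive. We use the standard theory of such algebras \cite{knapp}. The map $T_Q$ is self-adjoint for $(f,T_Qg)$, and hence diagonalizable. So $iQ$ lies in a Cartan subalgebra $i\ft$ of the real Lie algebra $i\fh$. Each $T_X$ with $X\in\ft$ commutes with $T_Q$, and is self-adjoint for the same inner product. Thus all weights and roots are real on $\ft$, and different weight spaces are orthogonal for $(\cdot,\cdot)$. A vector $f\neq0$ of weight $w$ satisfies
\begin{equation}\label{sign}
w(Q)\,(f,f)>0,
\end{equation}
and $f^*$ has weight $-w$. We list the weights of $\V_j$, with multiplicity, as $\pm w_{j,1},\dots,\pm w_{j,n}$, where $w_{j,k}(Q)>0$. They determine $\V_j$ up to isomorphism.

For a root $\alpha$ with coroot $\alpha^\vee$, normalize a root vector $Y$ so that $[Y,Y^*]=\epsilon\alpha^\vee$ with $\epsilon=\pm1$. The root is {\it compact} if $\epsilon=1$, which is the case of $su(2)$. It is {\it noncompact} if $\epsilon=-1$, the case of $su(1,1)$. The noncompact root vectors generate an ideal $\fg'$, the complexification of the sum of the noncompact simple ideals of $i\fh$. We have $\fg=\fg'\oplus\fg''$, where $i\fh\cap\fg''$ is a compact real form of $\fg''$ \cite[Ch.~VI]{knapp}.

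Each submodule of $\V_j$ has a basis made of {\it $\alpha$-strings} of weight vectors $f_0,\dots,f_l$. Here $T_{Y^*}f_0=0$, $f_k=T_Y^kf_0$, and $\alpha^\vee$ acts on $f_k$ as $2k-l$. By (\ref{adj}),
\begin{equation}\label{string}
(f_k,f_k)=\epsilon\,k(l-k+1)\,(f_{k-1},f_{k-1}),\qquad1\le k\le l.
\end{equation}
This restricts the strings of noncompact roots. Restrictions of this kind are familiar from Satake's work on symplectic embeddings \cite{satake}.

\begin{lemma}\label{split}
Assume {\rm(\ref{det})}. After renumbering,
\begin{equation}\label{ratio}
w_{2,k}=r_kw_{1,k},\qquad r_k>0,\qquad r_1\cdots r_n=1,
\end{equation}
and there are $m\le n$ and orthogonal decompositions into submodules
$$\V_j=\V_j'\oplus W_j\oplus W_j^*$$
with the following properties.

\noindent{\rm(a)} $\V_j'$ is $*$-closed and has the weights $\pm w_{j,k}$, $k>m$. For these indices $r_k=1$, so that $\V_1'\cong\V_2'$.

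\noindent{\rm(b)} $W_j$ has the weights $w_{j,k}$, $k\le m$, and is annihilated by $\fg'$. Its elements commute, and $(\cdot,\cdot)$ is positive definite on it. The eigenvalues of $T_{H_j}|W_j$ are frequencies of $H_j$.
\end{lemma}

\begin{proof}
On $\ft$, identity (\ref{det}) reads $\prod w_{1,k}^2=\prod w_{2,k}^2$. Unique factorization gives (\ref{ratio}).

Let $\alpha$ be noncompact. By (\ref{sign}) and (\ref{string}), the values of the weights at $Q$ alternate in sign along an $\alpha$-string. They also form an arithmetic progression. So a string has at most two vectors, and $w(\alpha^\vee)\in\{0,1,-1\}$ for every weight $w$.

It follows that a weight vector is annihilated by $\fg'$ exactly when its weight vanishes on all noncompact coroots. By (\ref{ratio}), this happens for the same indices in both modules, say for $k\le m$. These vectors span a submodule $\V_j''$. Let $\V_j'$ be its orthogonal complement. For $k>m$, both $w_{1,k}$ and $w_{2,k}$ have absolute value $1$ on some noncompact coroot. Hence $r_k=1$, which proves (a).

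Let $W_j\subset\V_j''$ be spanned by the weight vectors with $w(Q)>0$. By (\ref{sign}) and (\ref{string}), the sign of $w(Q)$ is constant along strings of compact roots. So $W_j$ is a submodule. The form is positive on it by (\ref{sign}). It is orthogonal to $W_j^*$, which means that its elements commute. Finally, $\operatorname{Re}(f,T_{\mathbf H}f)=(f,T_Qf)>0$, so the eigenvalues of $T_{H_j}|W_j$ have positive real parts.
\end{proof}

\section{Proofs of the classification theorems}

\begin{proof}[Proof of Theorem \ref{stable}]
Necessity follows from Proposition \ref{necessary}, and from Lemma \ref{jordan} after cancelling $J(D)$.

Conversely, assume both conditions. An orthonormal basis of $W_j$ is a system of creation operators. By Lemmas \ref{polar} and \ref{split}, we may apply Bogoliubov transformations so that
\begin{equation}\label{tensor}
H_j=H'\otimes1+1\otimes\big(\pi_j(\mathbf H)+\tfrac12\tr(T_{H_j}|W_j)\big).
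\end{equation}
Here $H'$ acts on $n-m$ modes and does not depend on $j$, while $\pi_j$ is the natural action of $\fg$ on the Fock space $\Sym(W_j)$. This action factors through $\fg''$.

Since $\fg$ is algebraic, the weights are differentials of characters of a maximal torus. Hence the $w_{j,k}$ with $j=1,2$ and $k\le m$ generate a discrete group $\Lambda$ of integral weights of $\fg''$. The Weyl group preserves $\Lambda$. Let $u_k$ be the first nonzero point of $\Lambda$ on the common ray of $w_{1,k}$ and $w_{2,k}$. Then
$$p_j=\prod_{k\le m}\frac{1-\e^{w_{j,k}}}{1-\e^{u_k}}=\sum_\mu c_{j,\mu}\e^\mu$$
is a finite, Weyl invariant sum with nonnegative integer coefficients.

Choose a dominant integral weight $\nu$, real on $\ft$, such that $\nu+\mu$ is dominant for every $\mu$ that occurs. Write $V(\nu)$ for the irreducible $\fg''$-module of highest weight $\nu$, and put
$$U_j=\bigoplus_\mu V(\nu+\mu)^{\oplus c_{j,\mu}}.$$
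Weyl's character formula and the invariance of $p_j$ give $\operatorname{ch}U_j=p_j\operatorname{ch}V(\nu)$, as in Brauer's rule for tensor products. Therefore
$$\operatorname{ch}\big(\Sym(W_j)\otimes U_j\big)=\operatorname{ch}V(\nu)\prod_{k\le m}(1-\e^{u_k})^{-1}$$
does not depend on $j$. All weight multiplicities are finite, because $u_k(Q)>0$.

By compactness of the real form, $U_j$ has an inner product for which $\fh$ acts by Hermitian matrices. The two modules $\Sym(W_j)\otimes U_j$ are then orthogonal sums of finite dimensional irreducible modules. They have equal characters, so they are unitarily equivalent.

Let $D_j$ be the action of $\mathbf H$ on $U_j$, minus the scalar $\frac12\tr(T_{H_j}|W_j)$. By (\ref{tensor}), the operators $H_1\boxplus D_1$ and $H_2\boxplus D_2$ are unitarily equivalent on their cores $\mathcal D\otimes U_j$, and so are their closures. Lemma \ref{jordan} gives
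$$J(H_1)J(D_1)=J(H_2)J(D_2),\qquad J(H_1)=J(H_2).$$
Thus $J(D_1)=J(D_2)$, and the matrices $D_1,D_2$ are similar. It follows that $H_1\boxplus D_1$ is similar to $H_2\boxplus D_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
(a) Bogoliubov equivalence implies the other two conditions. If (\ref{pair}) holds, then $L$ intertwines the actions of $\fa$ and of $\fa^*$, so $\V_1\cong\V_2$. If $H_1,H_2$ are unitarily equivalent, Proposition \ref{necessary} shows that $\V_1,\V_2$ have the same weights, so again $\V_1\cong\V_2$. In both cases Lemma \ref{polar} applies.

\smallskip
(b) Let $H_1,H_2$ be similar, or only stably similar. Then Lemma \ref{split} applies, and $T_{H_1},T_{H_2}$ are similar. In particular, the frequencies agree, and $\V_1\cong\V_2$ as $\fa$-modules. We prove that $\V_1\cong\V_2$ as $\fg$-modules in two situations.

\smallskip
{\it Situation A: every string in $W_1$ and $W_2$ has at most two vectors.} The weights of $W_j$ then take only the values $0,\pm1$ on coroots. Hence $r_k=1$, except possibly when $k\le m$ and $w_{1,k}$ vanishes on all coroots. The vectors of $W_j\oplus W_j^*$ whose weights vanish on all coroots span a sum $Z_j$ of one-dimensional submodules. The orthogonal complements of $Z_1$ and $Z_2$ have the same weights, so they are isomorphic.

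Comparing composition factors over $\fa$, we see that $\fa$ acts on $Z_1$ and $Z_2$ by the same characters, with the same multiplicities. By (\ref{adj}), the character $c$ of a one-dimensional submodule satisfies $c(X^*)=\overline{c(X)}$. As $\fa$ and $\fa^*$ generate $\fg$, it is determined by its restriction to $\fa$. Thus $Z_1\cong Z_2$.

\smallskip
{\it Situation B: one of the $W_j$, say $W_1$, is irreducible of dimension $n$.} Write $\mathbf H$ as a central element of $\fg$ plus an element of $[\fg,\fg]$. The central element acts on $W_1$ as a scalar $c$. By (\ref{ratio}), its eigenvalues on $W_2$ are $r_kc$. Taking traces,
$$nc=\lambda_1+\dots+\lambda_n=(r_1+\dots+r_n)\,c.$$
The middle term is not zero, so $\sum r_k=n$. Since also $\prod r_k=1$, the inequality of arithmetic and geometric means forces $r_k=1$ for all $k$.

\smallskip
It remains to see that each hypothesis leads to A or B. The semisimple part of $\mathbf H$ lies in $\fg$, and an inner automorphism takes it to some $X\in\ft+i\ft$. By Lemma \ref{split}(b), the numbers $w_{j,k}(X)$, $k\le m$, are among the frequencies, counted with multiplicity. Three consecutive vectors of a string in $W_j$ would thus violate (i). So (i) implies A.

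Under (ii), either $m=0$, which gives A, or $\V_1'=0$ and $W_1$ is irreducible, which gives B. Under (iii), a string of three vectors in $W_j$ spans $W_j$ and forces $m=n=3$. Then B holds whenever A fails.

\smallskip
(c) It suffices to treat $n=4$, since the remaining modes are common to both operators. Call the operators $H_1,H_2$, in the order given. Write $\simeq$ for unitary equivalence and $\sim$ for similarity. Let
$$G=\begin{bmatrix}1&1\\0&2\end{bmatrix},\qquad G_2=\begin{bmatrix}2&\sqrt2&0\\0&3&\sqrt2\\0&0&4\end{bmatrix},$$
where in general $G_k$ is the action of $G\in gl(2,\C)$ on $\Sym^k\C^2$. Put
$$\mathsf E=\bigoplus_{k\ \rm even}G_k,\qquad\mathsf O=\bigoplus_{k\ \rm odd}G_k.$$
The operators $H_1-5$ and $H_2-5$ are the second quantizations of the matrices $1\oplus G_2$ and $G\oplus3\oplus4$. We use two classical decompositions of unitary $U(2)$-modules:
\begin{align*}
\Sym(\Sym^2\C^2)&\cong\bigoplus_{k,l\ge0}\Sym^{2k}\C^2\otimes{\det}^{2l},\\
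\Sym^k\C^2\otimes\C^2&\cong\Sym^{k+1}\C^2\oplus(\Sym^{k-1}\C^2\otimes\det).
\end{align*}
As $\tr G=3$, the first gives
$$H_1-5\simeq\bigoplus_{l,p\ge0}(\mathsf E+6l+p).$$
Since $G$ is similar to $\operatorname{diag}(1,2)$, the second gives
$$\mathsf O\oplus(\mathsf O+3)\simeq\mathsf E\boxplus G\sim(\mathsf E+1)\oplus(\mathsf E+2).$$
We split the occupation number of the third mode of $H_2$ by parity, and apply this one similarity in every summand:
\begin{align*}
H_2-5&\simeq\bigoplus_{l,q\ge0}\Big(\big(\mathsf E\oplus(\mathsf E+3)\oplus\mathsf O\oplus(\mathsf O+3)\big)+6l+4q\Big)\\
&\sim\bigoplus_{l,q\ge0}\ \bigoplus_{i=0}^3\,(\mathsf E+6l+4q+i)\simeq H_1-5.
\end{align*}
The Hermitian parts of $H_1$ and $H_2$ have the frequencies
$$\{1,\ 3,\ 3\pm\sqrt2\}\qquad\text{and}\qquad\{3,\ 4,\ \tfrac12(3\pm\sqrt2)\}.$$
These are positive, so both operators are elliptic. The lists differ, so the operators are not Bogoliubov equivalent. By (a), they are not unitarily equivalent.
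\end{proof}

\section{Hamiltonians that are similar to their adjoints}\label{S7}

We now answer the question of \cite{BPP} for elliptic quadratic Hamiltonians, under the same hypothesis as in the matrix case.

\begin{theorem}\label{adjoint}
Let $H$ be elliptic, with real and algebraically simple eigenvalues. The following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $H$ is similar to $H^*$;
\item[{\rm(ii)}] $H^*=UHU^{-1}$ for a Bogoliubov transformation $U$;
\item[{\rm(iii)}] $\tr p(T_H,T_{H^*})=\tr p(T_{H^*},T_H)$ for every word $p$ in two letters.
\end{itemize}
If $n=1$, these conditions always hold. If $n\ge2$, they fail for almost every such $H$, with respect to the parametrization
$$T_H=g\operatorname{diag}(\lambda,-\lambda)g^{-1},\qquad(\lambda,g)\in\R^n\times Sp(2n,\C).$$
\end{theorem}

\begin{proof}
As in Lemma \ref{polar}, the pair $T_H,T_{H^*}$ acts completely reducibly. Two completely reducible representations of a free algebra over $\C$ are isomorphic exactly when their traces agree. So (iii) is condition (\ref{pair}) for $H_1=H$ and $H_2=H^*$. The equivalences now follow from Theorem \ref{rigid}.

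For $n=1$, a Bogoliubov transformation gives
$$H=(\omega+i\kappa)(a^*a+\tfrac12)+i(za^{*2}+\bar za^2),\qquad\omega>0,\ \kappa\in\R.$$
Then $\lambda^2=(\omega+i\kappa)^2+4|z|^2$. Real eigenvalues force $\kappa=0$, and $a\mapsto ia$ takes $H$ to $H^*$.

For $n=2$, consider the following extension of (\ref{model}), with real parameters and $0<|\beta|<1$:
\begin{equation}\label{family}
\begin{split}
H={}&(1+\beta)a^*a+(1-\beta)b^*b+1\\
&+\gamma(a^*b^*-ab)+\delta(a^*b-ab^*)+\varepsilon(a^{*2}-a^2).
\end{split}
\end{equation}
The first line is the Hermitian part. A Bogoliubov transformation from $H$ to $H^*$ must fix it and change the sign of the second line. The numbers $\pm(1\pm\beta)$ are distinct, so the transformation has the form $a\mapsto\zeta a$, $b\mapsto\eta b$, with $|\zeta|=|\eta|=1$. Nonzero values of $\gamma,\delta,\varepsilon$ require, respectively,
$$\zeta\eta=-1,\qquad\zeta\bar\eta=-1,\qquad\zeta^2=-1.$$
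Any two of these equations have a common solution, but the first two imply $\zeta^2=1$. By Theorem \ref{rigid}(b),
\begin{equation}\label{criterion}
H\text{ in (\ref{family}) is similar to }H^*\iff\gamma\delta\varepsilon=0.
\end{equation}

Take $\beta=\frac12$ and $\gamma=\delta=\varepsilon=1$. In the basis $a^*+a$, $b^*+b$, $a^*-a$, $b^*-b$, the transpose of $T_H$ is
$$\begin{bmatrix}-2&-2&3/2&0\\0&0&0&1/2\\3/2&0&2&0\\0&1/2&2&0\end{bmatrix}.$$
Its characteristic polynomial is $\lambda^4-\frac{13}2\lambda^2+\frac{73}{16}$, so the frequencies are $(\frac{13}4\pm\sqrt6)^{1/2}$. They are real and their ratio is irrational. Thus $H$ has real simple eigenvalues and is not similar to $H^*$. In particular, (iii) fails for some word $p$.

Adding free self-adjoint modes changes both traces in (iii) by the same amount. So, for each $n\ge2$, their difference for this word is a nonzero real analytic function on the connected manifold $\R^n\times Sp(2n,\C)$. Its zero set has measure zero.
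\end{proof}

We add three remarks.

\smallskip
1. The Hamiltonian (\ref{model}) corresponds to $\delta=\varepsilon=0$, and the transformation found in \cite{BPP} corresponds to $\zeta=\eta=i$. For $\gamma\ne0$ and $0<|\beta|<1$, formula (\ref{criterion}) shows that arbitrarily small nonzero $\delta$ and $\varepsilon$ destroy every bounded similarity with the adjoint.

\smallskip
2. The operator (\ref{family}) commutes with complex conjugation and with $x\mapsto-x$. The example above is therefore $\mathcal{PT}$-symmetric, with real simple eigenvalues and complete eigenvectors. Yet it is not pseudo-Hermitian with respect to any bounded and boundedly invertible metric, definite or not. Abstract examples separating antilinear symmetry from pseudo-Hermiticity were given by Siegl \cite{siegl}.

\smallskip
3. The class $\mathcal C$ of \cite{BPP} consists of the non self-adjoint operators that have real eigenvalues, have biorthogonal bases of eigenvectors, and are isospectral and unitarily equivalent to their adjoints. Here ``basis'' must be read as ``complete system'', in line with the known growth of spectral projections \cite{KSTV,viola}. Indeed, let $\Phi_0$ be the vacuum and $\alpha=\gamma/(1+\sqrt{1+\gamma^2})$. The vectors $\Psi_\mp=a^{*k}\e^{\mp\alpha a^*b^*}\Phi_0$ are paired eigenvectors of (\ref{model}) and of its adjoint. The binomial series gives
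$$\frac{\|\Psi_-\|\,\|\Psi_+\|}{|\langle\Psi_-,\Psi_+\rangle|}=\Big(\frac{1+\alpha^2}{1-\alpha^2}\Big)^{k+1}=(1+\gamma^2)^{(k+1)/2},$$
which rules out a Schauder basis for $\gamma\ne0$. With the weaker reading, (F3) and Theorem \ref{rigid}(a) describe all elliptic quadratic members of $\mathcal C$. They are the $H\ne H^*$ for which $T_H$ is diagonalizable, has real eigenvalues, and satisfies the trace condition (iii).

\section{Discussion}

The equation of motion method recovers the eigenvalues and Jordan blocks of an elliptic $H$ from the single matrix $T_H$. In Section \ref{S4} we found that a bounded similarity also retains information about $T_{H^*}$, in the form of the identity (\ref{det}). For instance, the product of the frequencies of $H+H^*$ is a similarity invariant. Together with the Jordan form, this identity classifies the Hamiltonians up to stable similarity. Under any of the hypotheses of Theorem \ref{rigid}(b), these data determine $H$ up to a Bogoliubov transformation. Section \ref{S7} applied this to the pair $H,H^*$.

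Two questions remain open. The first concerns decomposable Hamiltonians with $n\ge4$ and three frequencies in arithmetic progression. For these, the conditions of Theorem \ref{stable} are necessary for similarity, but we do not know whether the finite level system can always be removed. The second is to go beyond ellipticity, for instance to the operators considered in \cite{malkov}.

\end{document}
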